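\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\CE}{\mathcal E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CK}{\mathcal K}
\newcommand{\SE}{\mathscr E}
\newcommand{\ST}{\mathscr T}
\newcommand{\OO}{\mathscr O}
\newcommand{\BL}{\mathbb L}
\newcommand{\BV}{\mathbb V}
\newcommand{\QQ}{\boldsymbol Q}
\newcommand{\UU}{\boldsymbol U}
\newcommand{\YY}{\boldsymbol Y}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\sP}{\mathsf P}
\newcommand{\fm}{\mathfrak m}
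\newcommand{\RlHom}{\mathbf R\mathscr H\!\mathit{om}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Derived hyperquot schemes via frames and the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Monavari, Pavia and Ricolfi on the derived
hyperquot scheme: its existence, its tangent complex, and the induced obstruction theory.
Charts arise as initial objects once bases of the twisted sections are prescribed, and
the cotangent complex is read off from the equations of the diagonal. No algebraicity
theorem for stacks and no deformation theory of sheaves is used. The proof applies to any
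coherent sheaf on any projective scheme, and it repairs two points of the original
treatment in the singular case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a projective scheme $X$ over an algebraically closed field $\Bbbk$ of characteristic
$0$, a coherent sheaf $\CE$ on $X$, and an integer $l\geqslant 1$. Flat families of
successive quotients
\[
\CE\onto\CT_1\onto\cdots\onto\CT_l
\]
are parametrised by the \emph{hyperquot scheme} $Q=\Quot_X^{[l]}(\CE)$.

For perfect $\CE$, Monavari, Pavia and Ricolfi \cite{MPR} introduce a derived version of
$Q$ and compute its tangent complex. They start from the local geometricity of the stack
of perfect complexes \cite{TV,Pan}. They extend it to several stacks of diagrams, cut out
an open substack, and show that this substack is a derived scheme. Its tangent complex is
then deduced from those of the ambient stacks.

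We show that the ambient stacks can be dispensed with, by imitating the Grassmannian. The
Grassmannian is covered by the loci where prescribed vectors form a basis of the quotient,
and its cotangent bundle can be read off from the equations of its diagonal. Both facts
have direct analogues for derived flags of sheaves. Beyond the classical theory of Quot
schemes, the only existence theorems we need are formal ones about presentable
$\infty$-categories.

\subsection{Main results}
Let $\QQ=\mathbf R\!\Quot_X^{[l]}(\CE)$ be the functor sending a connective commutative
dg-algebra $A$ to the space of $A$-flat flags of quotients of $\CE_A$
(Definition~\ref{def:flag}). We assume neither that $X$ is smooth nor that $\CE$ is
perfect.

\subsubsection{Derived enhancement}

\begin{thm}\label{thm:A}
The functor $\QQ$ is a derived scheme whose classical truncation is $Q$.
\end{thm}

Near any point of $Q$, one can choose sections of $\CE(d)$ which give bases of
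$\HH^0(\CT_i(d))$ for \emph{all} large $d$ at once. Being a basis is a condition stable
under limits, so there is an initial family satisfying it. An open subset of the base of
this family is a chart of $\QQ$.

\subsubsection{Tangent complex}
Let $\CE_{\QQ}=\SE_0\to\SE_1\to\cdots\to\SE_l$ be the universal flag, with maps
$\psi_i\colon\SE_{i-1}\to\SE_i$. Write $\pi$ for any projection with fibre $X$, and
$\sP(-,G)$ for the left adjoint of $M\mapsto G\otimes\pi^*M$. When $G$ is a quotient in a
flag, this adjoint exists, and the dual of $\sP(F,G)$ is $\RlHom_\pi(F,G)$
(Lemma~\ref{lem:predual}).

\begin{thm}\label{thm:B}
There are equivalences
\begin{align*}
\BL_{\QQ}&\simeq\Cone\Bigl(\bigoplus_{i=1}^l\sP(\SE_{i-1},\SE_i)
 \xrightarrow{\ \upsilon\ }\bigoplus_{i=1}^l\sP(\SE_i,\SE_i)\Bigr)[-1],\\
\mathbb T_{\QQ}&\simeq\Cone\Bigl(\bigoplus_{i=1}^l\RlHom_\pi(\SE_i,\SE_i)
 \xrightarrow{\ \Upsilon\ }\bigoplus_{i=1}^l\RlHom_\pi(\SE_{i-1},\SE_i)\Bigr),
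\end{align*}
where $\upsilon$ and $\Upsilon=\upsilon^\vee$ are induced by
$(f_i)_i\mapsto(f_i\psi_i-\psi_if_{i-1})_i$, with $f_0=0$.
\end{thm}

Every morphism between two flags in the same chart is invertible. So the diagonal of $\QQ$
is a space of morphisms, and such a space is cut out by inhomogeneous linear equations.
Their linear part is $\Upsilon$.

\subsubsection{Obstruction theory}
Let $\ST_\bullet$ be the universal flag on $X\times Q$, with $\ST_0=\CE_Q$.

\begin{thm}\label{thm:C}
The scheme $Q$ carries an obstruction theory
\[
\mathbb E_Q=\Cone\Bigl(\bigoplus_{i=1}^l\sP(\ST_{i-1},\ST_i)\longrightarrow
\bigoplus_{i=1}^l\sP(\ST_i,\ST_i)\Bigr)[-1]\longrightarrow\BL_Q .
\]
Over any open subset of $Q$ where $\ST_0,\dots,\ST_l$ are perfect, and in particular over
all of $Q$ if $X$ is smooth, one has $\sP(\ST_j,\ST_i)\simeq\RlHom_\pi(\ST_j,\ST_i)^\vee$.
\end{thm}

\subsection{The singular case}
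For smooth $X$ these are Theorems A, B and C of \cite{MPR}, for the same functor. For
singular $X$ our formulation differs in two respects, and both changes are necessary.

First, the functor of \cite{MPR} only allows perfect quotients. It is an open subscheme of
$\QQ$ (Proposition~\ref{prop:perfect}), so we recover its representability and the formulas
of \cite{MPR} for its tangent complex and obstruction theory. But its truncation can be
strictly smaller than $Q$ (Example~\ref{ex:points}).

Second, \cite[Thm.~C]{MPR} is stated with $\RlHom_\pi(-,-)^\vee$ in place of $\sP$.
Outside the perfect locus that complex need not be an obstruction theory
(Example~\ref{ex:dual}).

\subsection{Relation to existing literature}
Derived Quot schemes originate with Ciocan-Fontanine and Kapranov \cite{CK}, who work with
graded modules in finite ranges of degrees. Borisov, Katzarkov and Sheshmani \cite{BKS}
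pass to the limit over all ranges using invariant theory. The route through perfect
complexes is taken by Adhikari \cite{Adh} for $l=1$ and smooth $X$, then in \cite{MPR}, and
again for surfaces by Oberdieck and Pandharipande \cite[Thm.~13]{OP}. Flat families which
are not perfect are usually handled by the Artin--Lurie representability theorem, as in
\cite{SAG,HLP}. Our contribution is therefore the proof rather than the generality.

Each ingredient has a precedent. Charts defined by a prescribed basis appear in
\cite{HS,GLS}, and the bases of Lemma~\ref{lem:bases} are a form of the Pommaret
decompositions used to cover classical Quot schemes in \cite{ABRS}. For zero-dimensional
quotients, framed derived moduli spaces are related to the derived representation schemes
of \cite{BKR}, which are defined by an adjunction; see \cite[\S4]{Adh} and Erlikhman
\cite{Erl}. The complex $\sP(F,G)$ is the derived form of a construction of Grothendieck
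\cite[\S7.7]{EGA}, and left adjoints of this kind are standard in \cite{SAG,HLP}.
Computing differentials from the diagonal is classical for Grassmannians and Quot schemes;
see Lehn \cite{Lehn} for the cotangent sheaf of the latter.

\subsection{Organisation of contents}
Section~\ref{sec:background} lists the general facts we use. Theorem~\ref{thm:A} is proved
in Section~\ref{sec:construction}, and Theorems~\ref{thm:B} and~\ref{thm:C} in
Section~\ref{sec:tangent}. The comparison with \cite{MPR} is in
Section~\ref{sec:perfect}.

\begin{conventions}
Gradings are cohomological and functors are derived. An \emph{algebra} is a connective
commutative dg-$\Bbbk$-algebra. We write $\D(-)$ for the stable $\infty$-category of
quasicoherent complexes, and $(-)^\vee$ and $\RlHom$ for its internal dual and Hom. We set
$\RlHom_\pi=\pi_*\RlHom$ and $\mathbb T=\BL^\vee$. We put $X_A=X\times\Spec A$ and identify
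$\D(X_A)$ with the $\infty$-category of $A$-modules in $\D(X)$.
\end{conventions}

\section{Derived geometry background}\label{sec:background}

\subsection{Twisted sections}
Fix an embedding $X\subset\operatorname{Proj}S$, where $S=\Bbbk[x_0,\dots,x_n]$. For
$F\in\D(X_A)$ put $\Gamma_d(F)=\mathbf R\Gamma(X,F(d))\in\D(A)$. This functor has finite
cohomological dimension, preserves limits and colimits, and satisfies
\begin{equation}\label{eq:projection}
\Gamma_d(F\otimes_AM)\simeq\Gamma_d(F)\otimes_AM\qquad\text{for }M\in\D(A).
\end{equation}
For a linear form $x\in S_1$, the sections of $F$ on the affine open set $X_x=\{x\neq0\}$
are
\begin{equation}\label{eq:localisation}
F(X_x)\simeq\colim\bigl(\Gamma_m(F)\xrightarrow{x}\Gamma_{m+1}(F)\xrightarrow{x}\cdots\bigr),
\end{equation}
for any $m$. Hence the functors $\Gamma_d$ with $d\geqslant m$ jointly detect equivalences.
If $F$ is connective then so is $F(X_x)$, and \eqref{eq:localisation} also holds with
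$\tau^{\leqslant0}\Gamma_d$ in place of $\Gamma_d$.

By \emph{derived Nakayama} we mean the fact that $-\otimes_A\HH^0(A)$ does not change the
top cohomology of a bounded above $A$-module.

\subsection{Presentable categories}
We use the adjoint functor theorem \cite[Cor.~5.5.2.9]{HTT} and the following two facts.
\begin{enumerate}
\item[(P1)] Let $\mathcal M$ be a presentable $\infty$-category tensored over
$\D(\Bbbk)^{\leqslant0}$, compatibly with colimits. Pairs consisting of an algebra $A$ and
an $A$-module in $\mathcal M$ form a presentable $\infty$-category, whose limits and
filtered colimits are computed in $\D(\Bbbk)^{\leqslant0}\times\mathcal M$
\cite[\S\S3.2.2--3.2.3]{HA}. The same holds for its undercategories
\cite[Prop.~5.5.3.11]{HTT}.
\item[(P2)] Let $\eta$ be a natural transformation between two functors
$\mathcal C\to\mathcal N$ of presentable $\infty$-categories, both preserving limits and
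filtered colimits. The full subcategory of $\mathcal C$ on which $\eta$ is an equivalence
is presentable, and so has an initial object. Indeed, it is the fibre product
$\mathcal C\times_{\operatorname{Fun}([1],\mathcal N)}\mathcal N$, to which
\cite[Thm.~5.5.3.18]{HTT} applies.
\end{enumerate}

\subsection{Cotangent complexes and obstruction theories}
Let $\YY$ be a derived scheme and $P\in\D(\YY)^{\leqslant0}$. Put
$\BV(P)=\Spec_{\YY}\Sym P$. The lifts of a point $y\in\YY(A)$ to $\BV(P)$ form the space
$\Map_A(y^*P,A)$, and $\BL_{\BV(P)/\YY}$ is the pullback of $P$, naturally in $P$. We also
use base change and the transitivity triangle for cotangent complexes.

An \emph{obstruction theory} on $Q$ is a morphism $\phi\colon\mathbb E\to\BL_Q$ such that
$\mathbb E$ is connective with coherent cohomology in degrees $-1$ and $0$, the map
$\HH^0(\phi)$ is bijective, and $\HH^{-1}(\phi)$ is surjective \cite[Def.~4.4]{BF}.

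\section{The derived hyperquot scheme}\label{sec:construction}

\subsection{The classical hyperquot scheme}
A \emph{classical flag} over an ordinary $\Bbbk$-algebra $R$ is a chain of surjections
$\CE_R\onto\CT_1\onto\cdots\onto\CT_l$ of finitely presented $R$-flat sheaves on $X_R$. We
take two results from the classical theory, for which see \cite[\S\S1.7, 2.2, 2.A.1]{HL}.
\begin{enumerate}
\item[(Q1)] Isomorphism classes of classical flags are represented by a scheme $Q$ locally
of finite type. The Hilbert polynomials of the $\CT_i$ are locally constant on $Q$.
\item[(Q2)] (Uniform regularity.) For each polynomial $p$ there is an integer $m(p)$ with
the following property. Let $\kappa\supset\Bbbk$ be a field, let $\CK$ be the kernel of a
quotient of $\CE_\kappa$ with Hilbert polynomial $p$, and let $d\geqslant m(p)$. Then
$\HH^0(\CK(d))$ has codimension $p(d)$ in $\HH^0(\CE_\kappa(d))$, and
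$S_1\cdot\HH^0(\CK(d))=\HH^0(\CK(d+1))$.
\end{enumerate}

The point of the next lemma is that a single neighbourhood serves infinitely many degrees.

\begin{lemma}\label{lem:bases}
Let $R$ be a finitely generated $\Bbbk$-algebra, $q\in\Spec R$ a closed point, and
$\CE_R\onto\CT$ an $R$-flat quotient. After shrinking $\Spec R$ around $q$, there are an
integer $m$ and subspaces $V_d\subset\HH^0(\CE(d))$ such that
$V_d\otimes R\to\Gamma_d(\CT)$ is an equivalence for every $d\geqslant m$.
\end{lemma}

\begin{proof}
The conclusion survives increasing $m$ and shrinking further. We argue by induction on the
dimension of the support of $\CT_q$. If $\CT_q=0$, then $\CT=0$ after shrinking, and we
take $V_d=0$.

Otherwise choose $x\in S_1$ vanishing at no associated point of $\CT_q$, and consider
\[
0\longrightarrow\CT(-1)\xrightarrow{\ x\ }\CT\longrightarrow\CT'\longrightarrow0,
\]
where $\CT'$ is the cokernel. By the local criterion of flatness \cite[Thm.~22.5]{Mat}, at
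every point above $q$ the sequence is exact and $\CT'$ is $R$-flat. These conditions are
open \cite[Thm.~24.3]{Mat} and $X$ is proper, so after shrinking they hold everywhere. The
support of $\CT'_q$ has smaller dimension, so induction gives $m$ and subspaces $V'_d$ for
$\CT'$.

By Serre vanishing we may increase $m$ so that $\Gamma_m(\CT)$ is a finite projective
$R$-module generated by $\HH^0(\CE(m))$. After one more shrinking, a suitable $V_m$ exists.
For $d>m$ put $V_d=xV_{d-1}+V'_d$. The triangle
$\Gamma_{d-1}(\CT)\to\Gamma_d(\CT)\to\Gamma_d(\CT')$ shows, by induction on $d$, that
$(V_{d-1}\oplus V'_d)\otimes R\to\Gamma_d(\CT)$ is an equivalence. In particular
$V_{d-1}\oplus V'_d\to V_d$ is bijective, and $V_d$ is as required.
\end{proof}

\subsection{The derived hyperquot functor}\label{sec:functor}

\begin{definition}\label{def:flag}
A \emph{string} over an algebra $A$ is a diagram
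\[
T=\bigl(\CE_A=T_0\xrightarrow{\psi_1}T_1\xrightarrow{\psi_2}\cdots\xrightarrow{\psi_l}T_l\bigr)
\]
in $\D(X_A)^{\leqslant0}$. Morphisms of strings are taken under $\CE_A$. A string is a
\emph{flag} if $T\otimes_A\HH^0(A)$ is a classical flag. We let $\QQ(A)$ be the space of
flags over $A$ and their equivalences.
\end{definition}

Being a flag is stable under base change and is \'etale local on $A$. By descent for
quasicoherent complexes, $\QQ$ is an \'etale sheaf. If $A$ is discrete, flags lie in the
heart of $\D(X_A)$, so $\QQ(A)$ is the ordinary groupoid of classical flags. These have no
nontrivial automorphisms, since each $\CE_A\to T_i$ is surjective. Thus
\begin{equation}\label{eq:truncation}
\QQ(A)\simeq Q(A)\qquad\text{for discrete }A.
\end{equation}

For an open subset $U\subset Q$, let $\UU(A)\subset\QQ(A)$ consist of the flags for which
$\Spec\HH^0(A)\to Q$ lands in $U$. This is an open subfunctor: its pullback along any map
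$\Spec A\to\QQ$ is the open subscheme of $\Spec A$ given by the preimage of $U$.

By (Q1) and Lemma~\ref{lem:bases}, $Q$ is covered by nonempty affine open sets $U$ on which
the Hilbert polynomials $p_1,\dots,p_l$ are constant, and which come with an integer
$m\geqslant\max_im(p_i)$ and subspaces
\[
V_{i,d}\subset\HH^0(\CE(d))\qquad(1\leqslant i\leqslant l,\ d\geqslant m)
\]
such that $V_{i,d}\otimes\OO(U)\simeq\Gamma_d(\ST_i|_U)$. We call such a pair $(U,V)$ a
\emph{chart}. Note that $\dim V_{i,d}=p_i(d)$. Moreover,
\begin{equation}\label{eq:basis}
V_{i,d}\otimes A\xrightarrow{\ \sim\ }\Gamma_d(T_i)\qquad\text{for all }T\in\UU(A)
\text{ and }d\geqslant m.
\end{equation}
Indeed, the cone is bounded above and is killed by $-\otimes_A\HH^0(A)$, by
\eqref{eq:projection}. It therefore vanishes by derived Nakayama.

\subsection{Framed strings}
Fix a chart $(U,V)$. Call a string $T$ over $A$ \emph{framed} if the natural maps
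\begin{equation}\label{eq:frame}
V_{i,d}\otimes A\longrightarrow\tau^{\leqslant0}\Gamma_d(T_i)
\qquad(1\leqslant i\leqslant l,\ d\geqslant m)
\end{equation}
are all equivalences. By \eqref{eq:basis}, every point of $\UU$ is framed. The truncation
is there to make the condition stable under limits of connective objects.

\begin{lemma}\label{lem:framed}
Let $T$ be a framed string over $A$.
\begin{enumerate}
\item[(i)] If $A\to A'$ is a map of algebras and $T'$ is a framed string over $A'$, then
every morphism of strings $T\otimes_AA'\to T'$ is an equivalence.
\item[(ii)] $T$ is a flag.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:localisation}, on $X_x$ the $i$-th component of the morphism is the
colimit of the maps
$(\tau^{\leqslant0}\Gamma_d(T_i))\otimes_AA'\to\tau^{\leqslant0}\Gamma_d(T'_i)$. Each of
these commutes with the equivalences from $V_{i,d}\otimes A'$, so it is an equivalence.

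(ii) Fix $i\geqslant1$ and put $R=\HH^0(A)$. Consider the map of graded
$S\otimes R$-modules
\[
M=\bigoplus_{d\geqslant m}\HH^0(\CE(d))\otimes R\longrightarrow
N=\bigoplus_{d\geqslant m}\HH^0(\Gamma_d(T_i)).
\]
It is surjective, and $N_d\cong V_{i,d}\otimes R$ is free of rank $p_i(d)$. By
\eqref{eq:localisation}, each $T_i(X_x)$ is a filtered colimit of free $A$-modules, and
$T_i\otimes_AR$ is the sheaf $\widetilde N$. It is thus an $R$-flat quotient of
$\widetilde M=\CE_R$. As this holds for every $i$, the maps $\psi_i\otimes_AR$ are
surjective.

It remains to see that $\widetilde N$ is finitely presented. Since $M$ is finitely
presented, it suffices to show that $K=\ker(M\to N)$ is finitely generated. As $N_d$ is
free, $K_d$ is a direct summand of the finite free module $M_d$. Let $\kappa$ be a residue
field of $R$, and let $\CK=\ker(\CE_\kappa\to\widetilde N_\kappa)$. The sheaf
$\widetilde N_\kappa$ has Hilbert polynomial $p_i$. The inclusion
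$K_d\otimes_R\kappa\subset\HH^0(\CK(d))$ is an equality, because by (Q2) both sides have
codimension $p_i(d)$ in $M_d\otimes_R\kappa$. By (Q2) again, $S_1\otimes K_d\to K_{d+1}$ is
surjective over every residue field, hence surjective by Nakayama's lemma. So $K_m$
generates $K$.
\end{proof}

Let $\mathcal C$ be the $\infty$-category of pairs $(A,T)$, where $A$ is an algebra and $T$
is a string over $A$. A morphism $(A,T)\to(A',T')$ consists of a map $A\to A'$ and a
morphism of strings $T\otimes_AA'\to T'$. Let $\mathcal C_V\subset\mathcal C$ be the full
subcategory of pairs with $T$ framed.

\begin{lemma}\label{lem:initial}
The $\infty$-category $\mathcal C_V$ has an initial object.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the $\infty$-category of diagrams $T_1\to\cdots\to T_l$ in
$\D(X)^{\leqslant0}$. Then $\mathcal C$ is the $\infty$-category of pairs (algebra, module
in $\mathcal M$) under the pair formed by $\Bbbk$ and the constant diagram $\CE$. By (P1),
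$\mathcal C$ is presentable, and the functors sending $(A,T)$ to
$A\in\D(\Bbbk)^{\leqslant0}$ and to $T_i\in\D(X)^{\leqslant0}$, for $i\geqslant1$, preserve
limits and filtered colimits.

The same is then true of both sides of \eqref{eq:frame}, viewed as functors
$\mathcal C\to\D(\Bbbk)^{\leqslant0}$. For the left side, this is because $V_{i,d}$ is
finite dimensional. For the right side, the functor
$\tau^{\leqslant0}\Gamma_d\colon\D(X)^{\leqslant0}\to\D(\Bbbk)^{\leqslant0}$ preserves
filtered colimits and is right adjoint to $W\mapsto W\otimes\OO_X(-d)$. Now apply (P2),
with $\mathcal N=\prod_{i,d}\D(\Bbbk)^{\leqslant0}$.
\end{proof}

\subsection{Representability}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a chart $(U,V)$, and let $(B,T)$ be initial in $\mathcal C_V$. By
Lemma~\ref{lem:framed}(ii), $T$ defines a map $\Spec B\to\QQ$. Let $T'\in\UU(A)$. The fibre
of $\Map(B,A)\to\QQ(A)$ over $T'$ is the space of maps $B\to A$ equipped with an
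equivalence $T\otimes_BA\simeq T'$. Since $T'$ is framed, Lemma~\ref{lem:framed}(i)
identifies this fibre with
\[
\Map_{\mathcal C_V}\bigl((B,T),(A,T')\bigr),
\]
which is contractible. Therefore $\UU\simeq\Spec B\times_{\QQ}\UU$, and the latter is an
open subscheme of $\Spec B$.

The sheaf $\QQ$ is thus covered by open subfunctors which are derived schemes, so it is a
derived scheme. Its truncation is $Q$ by \eqref{eq:truncation}.
\end{proof}

\section{Proof of Theorems B and C}\label{sec:tangent}

\subsection{Spaces of morphisms}

\begin{lemma}\label{lem:predual}
Let $\YY\to\QQ$ be a map of derived schemes, and let $G$ be the pullback of $\SE_i$ for
some $i\geqslant1$. The functor $M\mapsto G\otimes\pi^*M$ has a left adjoint
\[
\sP(-,G)\colon\D(X\times\YY)\longrightarrow\D(\YY).
\]
It commutes with base change in $\YY$, and it preserves connective objects and perfect
objects. There is a natural equivalence $\sP(F,G)^\vee\simeq\RlHom_\pi(F,G)$.
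\end{lemma}

\begin{proof}
Suppose first that $\YY=\Spec A$ maps into a chart. By \eqref{eq:projection} and
\eqref{eq:basis},
\[
\Gamma_d(G\otimes_AM)\simeq V_{i,d}\otimes M\qquad(d\geqslant m).
\]
The $\Gamma_d$ preserve limits and jointly detect equivalences, so $G\otimes_A-$ preserves
limits. It also preserves colimits. Hence it has a left adjoint, and this adjoint preserves
compact, that is perfect, objects. By the display and \eqref{eq:localisation},
$G\otimes_A-$ preserves $\D^{\geqslant1}$, so its left adjoint preserves
$\D^{\leqslant0}$.

For $A\to A'$ and $M'\in\D(A')$ we have $G_{A'}\otimes_{A'}M'\simeq G\otimes_AM'$. Passing
to left adjoints, the base change map $\sP(F_{A'},G_{A'})\to\sP(F,G)\otimes_AA'$ is an
equivalence. For general $\YY$, the affines over $\YY$ which map into a chart form a
covering sieve, so these local adjoints glue to a global one \cite[Cor.~4.7.4.18]{HA}.

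Finally, for $N\in\D(\YY)$ the canonical map $\sP(\pi^*N\otimes F,G)\to N\otimes\sP(F,G)$
is an equivalence. Indeed, the claim is local, both sides preserve colimits in $N$, and
they agree on shifts of $\OO_{\YY}$. Hence
\[
\Map\bigl(N,\sP(F,G)^\vee\bigr)\simeq\Map(\pi^*N\otimes F,G)
\simeq\Map\bigl(N,\RlHom_\pi(F,G)\bigr).\qedhere
\]
\end{proof}

In particular, if $F$ is connective, the lifts of a point of $\YY(A)$ to $\BV(\sP(F,G))$
form the space $\Map(F_A,G_A)$.

\subsection{The diagonal and the tangent complex}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\YY\subset\QQ\times\QQ$ be the union of the open subschemes $\UU\times\UU$ over all
charts, and let $\Delta\colon\QQ\to\YY$ be the diagonal. The transitivity triangle of
$\QQ\xrightarrow{\Delta}\YY\xrightarrow{\mathrm{pr}_1}\QQ$ reads
$\BL_{\QQ}\to0\to\BL_\Delta$, so
\begin{equation}\label{eq:diagonal}
\BL_{\QQ}\simeq\BL_\Delta[-1].
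\end{equation}

The fibre of $\Delta$ over $(T,T')\in\YY(A)$ is the space of equivalences $T\simeq T'$.
Locally on $\Spec A$, both flags are framed for the same chart. By
Lemma~\ref{lem:framed}(i), the fibre is therefore the space of \emph{all} morphisms of
strings $T\to T'$.

The $\infty$-category $\{0\to1\to\cdots\to l\}$ is freely generated by its $l$ consecutive
arrows. So a morphism of strings consists exactly of maps $f_i\colon T_i\to T'_i$ for
$1\leqslant i\leqslant l$, a homotopy $f_1\psi_1\simeq\psi'_1$, and homotopies
$f_i\psi_i\simeq\psi'_if_{i-1}$ for $i\geqslant2$. In other words, the space of morphisms
is, naturally in $A$, the fibre over $s=(\psi'_1,0,\dots,0)$ of
\begin{equation}\label{eq:linear}
\prod_{i=1}^l\Map(T_i,T'_i)\longrightarrow\prod_{i=1}^l\Map(T_{i-1},T'_i),\qquad
(f_i)_i\longmapsto(f_i\psi_i-\psi'_if_{i-1})_i,
\end{equation}
where $f_0=0$.

Now let $T,T'$ be the two universal flags over $\YY$, and put
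\[
P^0=\bigoplus_{i=1}^l\sP(T_i,T'_i),\qquad P^1=\bigoplus_{i=1}^l\sP(T_{i-1},T'_i).
\]
Formula \eqref{eq:linear} also makes sense with $T'_i\otimes\pi^*M$ in place of $T'_i$, and
is natural in $M\in\D(\YY)$. By the Yoneda lemma it comes from a map
$\upsilon\colon P^1\to P^0$. The preceding two paragraphs say that the square of derived
$\YY$-schemes
\[
\begin{tikzcd}
\QQ\arrow[r]\arrow[d,"\Delta"']&\BV(P^0)\arrow[d,"\BV(\upsilon)"]\\
\YY\arrow[r,"s"]&\BV(P^1)
\end{tikzcd}
\]
is cartesian. The cotangent complex of $\BV(\upsilon)$ is the pullback of
$\Cone(\upsilon)$, so base change gives $\BL_\Delta\simeq\Delta^*\Cone(\upsilon)$. By
\eqref{eq:diagonal}, and since $\sP$ commutes with $\Delta^*$, this is the formula for
$\BL_{\QQ}$. Dualising it by Lemma~\ref{lem:predual} gives the formula for
$\mathbb T_{\QQ}$.
\end{proof}

\subsection{The obstruction theory}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
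Let $\iota\colon Q\to\QQ$ be the inclusion. By Theorem~\ref{thm:B} and base change for
$\sP$, we have $\mathbb E_Q\simeq\iota^*\BL_{\QQ}$. This complex is connective because
$\QQ$ is a derived scheme. The canonical map $\phi\colon\iota^*\BL_{\QQ}\to\BL_Q$ has cone
$\BL_\iota$. For any algebra $A$, a model of $\HH^0(A)$ is obtained from $A$ by freely
adjoining generators of degrees $\leqslant-2$ to kill the negative cohomology. Hence
$\BL_\iota\in\D^{\leqslant-2}$, so $\HH^0(\phi)$ is bijective and $\HH^{-1}(\phi)$ is
surjective.

To check coherence, work over an affine open subset of $Q$. Truncating a resolution of
$\ST_j$ by vector bundles gives, for every $r$, a map $F\to\ST_j$ with $F$ perfect and with
cone in $\D^{\leqslant-r}$. By Lemma~\ref{lem:predual}, the map
$\sP(F,\ST_i)\to\sP(\ST_j,\ST_i)$ has the same two properties. So $\sP(\ST_j,\ST_i)$ has
coherent cohomology, and hence so does $\mathbb E_Q$.

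Where $\ST_j$ is perfect, $\sP(\ST_j,\ST_i)$ is perfect too. It then equals its double
dual, which is $\RlHom_\pi(\ST_j,\ST_i)^\vee$. For smooth $X$ this holds everywhere, by
Proposition~\ref{prop:perfect} below.
\end{proof}

\subsection{Perfect flags and singular schemes}\label{sec:perfect}
Suppose that $\CE$ is perfect. The functor of \cite{MPR} parametrises diagrams
$\CE_A\to T_1\to\cdots\to T_l$ of perfect complexes, with maps surjective on
$\mathcal H^0$, such that $T_i\otimes_AM$ is discrete for every discrete $A$-module $M$.
Let $Q^{\mathrm{perf}}\subset Q$ be the set of points $q$ at which all the fibres
$\ST_{i,q}$ are perfect. If $X$ is smooth, then $Q^{\mathrm{perf}}=Q$.

\begin{prop}\label{prop:perfect}
The set $Q^{\mathrm{perf}}$ is open, and the $\ST_i$ are perfect over it. The functor of
\cite{MPR} is the corresponding open subscheme of $\QQ$.
\end{prop}

\begin{proof}
For $z\in X\times Q$ above $q$, flatness identifies the groups
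$\operatorname{Tor}_*(\ST_i,\kappa(z))$ on $X\times Q$ with the groups
$\operatorname{Tor}_*(\ST_{i,q},\kappa(z))$ on the fibre. So $\ST_i$ has finite projective
dimension at $z$ if and only if $\ST_{i,q}$ does. The former is an open condition on $z$,
and $\pi$ is proper. This proves the first sentence. Perfectness is insensitive to field
extensions, so a classical flag has perfect terms exactly when it factors through
$Q^{\mathrm{perf}}$.

A discrete $A$-module is an $\HH^0(A)$-module. The flatness condition of \cite{MPR}
therefore says that $T_i\otimes_A\HH^0(A)$ is a sheaf flat over $\HH^0(A)$. When $T_i$ is
perfect, this sheaf is finitely presented, and $T_i$ is connective by derived Nakayama. So
the functor of \cite{MPR} consists of the flags with perfect terms. Finally, a connective
$T_i$ is perfect if and only if $T_i\otimes_A\HH^0(A)$ is \cite[Prop.~2.7.3.2]{SAG}.
\end{proof}

\begin{example}\label{ex:points}
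Take $\CE=\OO_X$ and $l=1$. The quotients of length one form an open and closed subscheme
of $Q$ isomorphic to $X$, with universal quotient $\OO_{X\times X}\onto\OO_\Delta$. By the
Auslander--Buchsbaum--Serre theorem, it meets $Q^{\mathrm{perf}}$ in the smooth locus of
$X$. So for singular $X$, perfect flags do not suffice to enhance $Q$.
\end{example}

\begin{example}\label{ex:dual}
In Example~\ref{ex:points}, let $X=\Spec R$ with $R=\Bbbk[x,y]/(x,y)^2$, and let
$\fm=(x,y)$. On the length one component, replacing $\sP$ by $\RlHom_\pi(-,-)^\vee$ in
Theorem~\ref{thm:C} produces the complex $C^\vee$, where
\[
C=\Cone\bigl(\mathbf R\!\Hom_{R\otimes R}(R,R)\to R\bigr).
\]
We claim that $\HH^r(C^\vee)\neq0$ for all $r\geqslant0$, so that $C^\vee$ is not an
obstruction theory.

Normalised Hochschild cochains give $C^j=R\otimes W_{j+1}$ for $j\geqslant0$, where $W_a$
is the degree $a$ part of the free algebra $\Bbbk\langle\xi,\eta\rangle$. Up to sign, the
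differential is $w\mapsto x[\xi,w]+y[\eta,w]$, with graded commutators. An element of $W_a$
which commutes up to sign with $\xi$ is a multiple of $\xi^a$, and likewise for $\eta$. So
the cocycles of $C^j$ are exactly $\fm C^j$.

Let $\omega=\Hom_\Bbbk(R,\Bbbk)$, so that $C^\vee\simeq\Hom_\Bbbk(C\otimes_R\omega,\Bbbk)$.
As $R$ is artinian and $\omega$ is not free, every term of the minimal free resolution
$F_\bullet$ of $\omega$ is nonzero. The complex $C\otimes_R\omega$ is computed by the
direct sum totalisation $G$ of $C^\bullet\otimes_RF_\bullet$, whose differential kills
$\fm G$. Thus any nonzero $z\in\fm(C^0\otimes_RF_r)$ is a cocycle of degree $-r$. Suppose
that $z=dg$, where $g$ is a finite sum of elements $g_j\in C^j\otimes_RF_{r+j+1}$. Let $j$
be the largest index with $g_j\notin\fm G$. Then the component of $dg$ in
$C^{j+1}\otimes_RF_{r+j+1}$ is $(d_C\otimes1)g_j\neq0$, whereas that of $z$ vanishes. So
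$\HH^{-r}(G)\neq0$, which proves the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adh}
N.~Adhikari, \emph{Derived quot schemes}, arXiv:2211.13845, 2022.

\bibitem{ABRS}
M.~Albert, C.~Bertone, M.~Roggero and W.~M.~Seiler, \emph{Computing Quot schemes via marked
bases over quasi-stable modules}, arXiv:1511.03547, 2015.

\bibitem{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128}
(1997), 45--88.

\bibitem{BKR}
Yu.~Berest, G.~Khachatryan and A.~Ramadoss, \emph{A simple construction of derived
representation schemes}, arXiv:1010.4901, 2010.

\bibitem{BKS}
D.~Borisov, L.~Katzarkov and A.~Sheshmani, \emph{Shifted symplectic structures on derived
Quot-stacks II: derived Quot-schemes as dg manifolds}, Adv. Math. \textbf{462} (2025),
110092.

\bibitem{CK}
I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Quot schemes}, Ann. Sci. \'Ecole Norm.
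Sup. (4) \textbf{34} (2001), 403--440.

\bibitem{Erl}
J.~Erlikhman, \emph{Representation varieties of stacks and trace maps}, arXiv:2609.09633,
2026.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie},
Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem{GLS}
T.~S.~Gustavsen, D.~Laksov and R.~M.~Skjelnes, \emph{An elementary, explicit, proof of the
existence of Hilbert schemes of points}, arXiv:math/0506161, 2005.

\bibitem{HS}
M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom.
\textbf{13} (2004), 725--769.

\bibitem{HLP}
D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of
properness}, Compos. Math. \textbf{159} (2023), 530--589.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge University Press, 2010.

\bibitem{Lehn}
M.~Lehn, \emph{On the cotangent sheaf of Quot-schemes}, Internat. J. Math. \textbf{9}
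(1998), 513--522.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press,
2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018, available from the author's webpage.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MPR}
S.~Monavari, E.~Pavia and A.~T.~Ricolfi, \emph{Derived hyperquot schemes},
arXiv:2409.16858, 2024.

\bibitem{OP}
G.~Oberdieck and R.~Pandharipande, \emph{The multiple cover formula for $K3$ and abelian
surfaces}, arXiv:2605.30008, 2026.

\bibitem{Pan}
P.~Pandit, \emph{Moduli problems in derived noncommutative geometry}, PhD thesis,
University of Pennsylvania, 2011.

\bibitem{TV}
B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole
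Norm. Sup. (4) \textbf{40} (2007), 387--444.

\end{thebibliography}

\end{document}
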